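# Drinfeld cusp forms, harmonic cochains and the Steinberg module via Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckle, Gräf and Perkins identified Drinfeld cusp forms of arbitrary adelic level, Hecke-equivariantly, with harmonic cochains and with coinvariants of the Steinberg module. They also showed that the cochains depend exactly on their coefficients. We give a short proof of this theorem. It rests on one map, which sums a geodesic of the Bruhat–Tits tree over the group, and on an explicit formula for its inverse. Teitelbaum's residue isomorphism is proved along the way.

## Introduction

Classical cusp forms can be described by modular symbols, that is, by geodesics between cusps with coefficients in a symmetric power. For Drinfeld cusp forms, Teitelbaum [Te1] found two descriptions of this kind, one by harmonic cochains and one by the Steinberg module. The second was restricted to groups without prime-to-$p$ torsion. Under a similar restriction, Böckle [Bö] developed an adelic version with Hecke operators. Böckle, Gräf and Perkins [BGP] removed the restriction and obtained the theorem below. The adelic objects in it, and the action of the Hecke algebra $\mathcal H_{\mathcal K}$, are defined in Section 3.

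**Theorem** (Theorem 3.1, Corollary 3.2). *Let $\mathcal K\subset \mathrm{GL}_2(\mathbb A_F^\infty)$ be a compact open subgroup, let $G=\mathrm{GL}_2(F)$, and let $k\ge2$ and $l$ be integers.*

*(a) There are Hecke-equivariant isomorphisms*
$$S_{k,l}(\mathcal K)\cong C^{\rm ad}_{\rm har}(V_{k,l},\mathcal K)^{G}\otimes_F\mathbb C_\infty,\qquad C^{\rm ad}_{\rm har}(V_{k,l},\mathcal K)^{G}\cong \mathrm{St}_{\mathcal K}\otimes_GV_{k,l}.$$

*(b) The functor $N\mapsto C^{\rm ad}_{\rm har}(N,\mathcal K)^G$ is exact, and it takes $F[G]$-modules of finite $F$-dimension to $\mathcal H_{\mathcal K}$-modules of finite $F$-dimension.*

The proof in [BGP] builds on [Te1] and [Bö]. The first isomorphism goes back to a Poisson integral and a dimension count. The second is obtained at small level from a resolution of the Steinberg module by stable simplices. Hecke correspondences do not preserve stability, so a Hecke action has to be built on the resolution and compared with the one on divisors. General levels are then reached by descent from an auxiliary level, using Tate cohomology.

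We construct the comparison map in the opposite direction. A Steinberg element $m$ is itself a harmonic cochain, and the sum of the translates of $m\otimes n$ is an invariant one. This definition involves no choices and makes sense at every level, so Hecke equivariance takes one line. In Section 1 we invert the map by a telescoping sum and a summation by parts. In Section 2 we show that the residue map is injective by Cauchy's inequalities, and surjective because these sums are residues of Poincaré series. Section 3 passes to the adeles. We quote only the reduction theory of the tree, finiteness of class numbers, and basic function theory on the Drinfeld half-plane. No result of [Te1], [Bö] or [BGP] is used.

Several ideas have earlier sources. Sending a vertex to the rational end fixed by its stabilizer is due to Serre [Se, II.2.9], and our inverse is a form of Teitelbaum's sum over stable edges. Sylow subgroups and geodesics both appear in [BGP], the former to prove cohomological triviality and the latter to compare Hecke actions. With trivial coefficients, summing a path over the group is familiar from [Te2], [GR] and [KY].

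Poincaré series of rational functions were studied by Kurihara [Ku] for cocompact groups, and related series occur in [Ge] and [Pe]. The closest recent work is that of Berger-Guesneau and Papikian [BP]. For $\mathbb F_q[t]$ and even weight, they prove convergence and cuspidality of such series, bound their span from below at principal levels, and prove spanning for quaternionic groups. Injectivity of the residue map on bounded forms is known from [Te3] and [GK]. We give a direct argument in the manner of Liouville's theorem.

### Notation and conventions

- $F$ is a global function field with constant field $\mathbb F_q$ of characteristic $p$. We fix a place $\infty$ and let $A$ be the ring of functions regular outside $\infty$. The adeles away from $\infty$ are $\mathbb A_F^\infty$.
- $F_\infty$ is the completion at $\infty$, with integers $\mathcal O_\infty$ and uniformizer $\pi$. Its completed algebraic closure is $\mathbb C_\infty$.
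- $G=\mathrm{GL}_2(F)$ acts on $\mathbb P^1$ by fractional linear transformations. If $\gamma$ has lower row $(c,d)$, then $J_\gamma(z)=cz+d$.
- A *congruence subgroup* is a group between $\mathrm{Aut}_A(L)$ and the kernel of its action on $L/\mathfrak nL$. Here $L\subset F^2$ is a projective $A$-module of rank two and $\mathfrak n\ne0$ is an ideal.
- For left $\Gamma$-modules, $M\otimes_\Gamma N$ is the quotient of $M\otimes_{\mathbb Z}N$ by the relations $\gamma m\otimes\gamma n=m\otimes n$.
- The Steinberg module $\mathrm{St}$ is the group of divisors of degree zero on $\mathbb P^1(F)$.

## 1 From the Steinberg module to harmonic cochains

In this section we fix a congruence subgroup $\Gamma$, define the comparison map for it, and compute its inverse.

### 1.1 The tree and its rational ends

The vertices of the Bruhat–Tits tree $\mathcal T$ are the balls $a+\pi^n\mathcal O_\infty$ in $F_\infty$, each joined to its maximal proper sub-balls. Its set of ends is $\mathbb P^1(F_\infty)$. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and opposite $e^*$.

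Let $h$ be the half-line $(\pi^{-n}\mathcal O_\infty)_{n\ge0}$, whose end is $\infty$. A half-line is *rational* if its end lies in $\mathbb P^1(F)$. Since $F$ is dense in $F_\infty$, the rational half-lines are exactly the $\delta h$ with $\delta\in G$.

The group $\Gamma$ is discrete and has determinants in $\mathbb F_q^\times$. So it acts on $\mathcal T$ with finite stabilizers and preserves the two classes of the bipartition of the vertices. Let $E$ be the set of oriented edges starting in one fixed class. It is $\Gamma$-stable and contains exactly one edge of each pair $e,e^*$.

We quote the main theorem of reduction theory.

**Theorem 1.1** ([Se, II.2.3]). *The graph $\mathrm{Aut}_A(L)\backslash\mathcal T$ is the union of a finite graph and the images of finitely many rational half-lines.*

Every edge lies on a rational half-line, and $\Gamma$ has finite index in some $\mathrm{Aut}_A(L)$. Hence there is a finite set $\Delta\subset G$ with
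$$\mathcal T=\bigcup_{\delta\in\Delta}\Gamma\delta h.\tag{1}$$

For a $\Gamma$-module $N$, let $C_{\rm har}(N)$ be the group of $N$-valued functions $c$ on oriented edges with $c(e^*)=-c(e)$ and $\sum_{t(e)=v}c(e)=0$ for all vertices $v$. The action on it is $(\gamma c)(e)=\gamma(c(\gamma^{-1}e))$.

Let $\chi_e$ be the indicator function of the vertices and ends that lie on the same side of $e$ as $t(e)$. For $m=\sum m_b[b]\in\mathrm{St}$, put
$$\langle m,e\rangle=\sum_b m_b\chi_e(b).$$
This pairing is $G$-invariant. For $m=[b]-[a]$, it is $1$ on the edges of the geodesic from $a$ to $b$, $-1$ on their opposites, and $0$ elsewhere. In particular $\langle m,\cdot\rangle$ is always harmonic.

**Lemma 1.2.**

*(a) Let $(v_n)$ be a half-line with end $b\in\mathbb P^1(F)$. The number of unipotent elements of $\Gamma$ that fix both $b$ and $v_n$ tends to infinity.*

*(b) For $m\in\mathrm{St}$ and an edge $e$, one has $\langle\gamma m,e\rangle=0$ for all but finitely many $\gamma\in\Gamma$.*

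*Proof.* (a) After conjugating $\Gamma$, we may assume that the half-line is $h$. The group $\Gamma$ contains the translations $z\mapsto z+x$ for all $x$ in some non-zero ideal. Such a translation fixes $v_n$ once $|x|\le|\pi|^{-n}$.

(b) The cochain $\langle m,\cdot\rangle$ is supported on finitely many rational half-lines. The order of the stabilizer is constant on an orbit, so by (a) each of these half-lines meets $\Gamma o(e)$ in a finite set. Since stabilizers are finite, $\langle m,\gamma^{-1}e\rangle\neq0$ for only finitely many $\gamma$. ∎

We can therefore define a map, natural in $N$, by
$$\Theta_\Gamma\colon \mathrm{St}\otimes_\Gamma N\to C_{\rm har}(N)^\Gamma,\qquad \Theta_\Gamma(m\otimes n)(e)=\sum_{\gamma\in\Gamma}\langle\gamma m,e\rangle\,\gamma n.$$

**Theorem 1.3.** *Suppose that the integers prime to $p$ act invertibly on $N$. Then $\Theta_\Gamma$ is an isomorphism. Moreover, the elements of $C_{\rm har}(N)^\Gamma$ are determined by their values on a fixed finite set of edges.*

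### 1.2 Two summation formulas

Let $\Gamma\subset\mathrm{Aut}_A(L)$ and choose a maximal ideal $\mathfrak p\subset A$. Let $\Gamma'\subset\Gamma$ be the preimage of a Sylow $p$-subgroup of the image of $\Gamma$ in $\mathrm{Aut}(L/\mathfrak pL)$. Then $\Gamma'$ is a congruence subgroup, and $\nu=[\Gamma:\Gamma']$ is prime to $p$.

The group $\Gamma'$ lies in a pro-$p$ subgroup of $\mathrm{GL}_2(F_{\mathfrak p})$, so its vertex stabilizers are finite $p$-groups. In characteristic $p$, such a group is unipotent and fixes a non-zero vector of $F^2$. For one vertex in each $\Gamma'$-orbit, choose a point of $\mathbb P^1(F)$ fixed by its stabilizer. These choices extend to a $\Gamma'$-equivariant map $\beta$ from the vertices to $\mathbb P^1(F)$. Put
$$s(e)=[\beta(t(e))]-[\beta(o(e))]\in\mathrm{St}.$$
Finally, let $R$ be a set of representatives for the $\Gamma'$-orbits of those edges in $E$ whose stabilizer in $\Gamma'$ is trivial.

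**Lemma 1.4.**

*(a) On a half-line with end $b\in\mathbb P^1(F)$, all but finitely many vertices satisfy $\beta(v)=b$.*

*(b) The set $R$ is finite, and $s$ vanishes on $E\smallsetminus\Gamma'R$.*

*Proof.* A unipotent element $\ne1$ has exactly one fixed point in $\mathbb P^1(F)$. By Lemma 1.2(a), some such element of $\Gamma'$ fixes $b$ and a tail of the half-line. It fixes $\beta(v)$ for every $v$ on that tail, which proves (a).

The edges of the tail have non-trivial stabilizer, so (1) for $\Gamma'$ shows that $R$ is finite. If an element $\ne1$ of $\Gamma'$ fixes $e$, it is unipotent and fixes both $\beta(o(e))$ and $\beta(t(e))$. Hence $s(e)=0$. ∎

**Proposition 1.5.** *Let $m\in\mathrm{St}$, let $c\in C_{\rm har}(N)$, and let $e'$ be an oriented edge. The following sums have finitely many non-zero terms, and*
$$\sum_{e\in E}\langle m,e\rangle\, s(e)=m,\tag{2}$$
$$\sum_{e\in E}\langle s(e),e'\rangle\, c(e)=c(e').\tag{3}$$

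*Proof.* For (2) we may take $m=[b]-[a]$. Let $(v_n)_{n\in\mathbb Z}$ be the geodesic from $a$ to $b$. The sum is $\sum_n\big([\beta(v_{n+1})]-[\beta(v_n)]\big)$. By Lemma 1.4(a), it is finite and telescopes to $[b]-[a]$.

For (3) we may take $e'\in E$. By Lemmas 1.4(b) and 1.2(b), only finitely many $\langle s(e),e'\rangle$ are non-zero. Define a function on the vertices by
$$u(v)=\chi_{e'}(\beta(v))-\chi_{e'}(v).$$
For $e\in E$ we have
$$u(t(e))-u(o(e))=\langle s(e),e'\rangle-\mathbf 1_{e=e'}.$$
So $u$ changes its value only along the edges of some finite subtree.

Let $v$ be a vertex outside this subtree. Since $\mathbb P^1(F)$ is dense in $\mathbb P^1(F_\infty)$, some rational half-line starts at $v$ and leads away from the subtree. The function $u$ is constant on it, and is eventually zero by Lemma 1.4(a). Thus $u(v)=0$, and $u$ has finite support. The difference of the two sides of (3) is therefore
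$$\sum_{e\in E}\big(u(t(e))-u(o(e))\big)c(e)=\sum_vu(v)\sum_{t(e)=v}c(e)=0,$$
where the last inner sum runs over all oriented edges ending in $v$. ∎

*Proof of Theorem 1.3.* Define
$$\Psi\colon C_{\rm har}(N)^\Gamma\to\mathrm{St}\otimes_\Gamma N,\qquad\Psi(c)=\sum_{e\in R}s(e)\otimes c(e).$$
Write each $\gamma\in\Gamma$ as $\delta\gamma'$, with $\gamma'\in\Gamma'$ and $\delta$ in a set of representatives of $\Gamma/\Gamma'$. As $(\gamma',e)$ runs through $\Gamma'\times R$, the edge $\gamma'e$ runs once through $\Gamma'R$, and $s$ vanishes on the rest of $E$. So (2) gives
$$\Psi\Theta_\Gamma(m\otimes n)=\sum_{e\in R}\sum_{\gamma\in\Gamma}\langle m,\gamma e\rangle\,\gamma s(e)\otimes n=\sum_\delta\delta\Big(\sum_{e\in E}\langle\delta^{-1}m,e\rangle s(e)\Big)\otimes n=\nu\, m\otimes n,$$
and (3) gives
$$\Theta_\Gamma\Psi(c)(e')=\sum_{e\in R}\sum_{\gamma\in\Gamma}\langle\gamma s(e),e'\rangle\,\gamma (c(e))=\sum_\delta\delta\Big(\sum_{e\in E}\langle s(e),\delta^{-1}e'\rangle c(e)\Big)=\nu\,c(e').$$
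Hence $\nu^{-1}\Psi$ is inverse to $\Theta_\Gamma$. In particular, $c$ is determined by its values on $R$. ∎

## 2 The residue map on Drinfeld cusp forms

We keep the congruence subgroup $\Gamma$ and fix $k\ge2$ and $l\in\mathbb Z$. After recalling the function theory that we need, we prove Teitelbaum's residue isomorphism with the help of Theorem 1.3.

### 2.1 Cusp forms and their residues

Let $\Omega=\mathbb C_\infty\smallsetminus F_\infty$ and $|z|_i=\min_{x\in F_\infty}|z-x|$. We use the following standard facts, for which see [FvdP, Ch. 2] and [GR, §§1–2].

1. One has $|\gamma z|_i=|\det\gamma|\,|J_\gamma(z)|^{-2}|z|_i$. There is a $G$-equivariant map from $\Omega$ to the geometric realization of $\mathcal T$, under which the preimage of $h$ is $\mathfrak F=\{z:|z|=|z|_i\ge1\}$.

2. The affinoids $\Omega_\rho=\{z:|z|\le\rho^{-1},\ |z|_i\ge\rho\}$, for $\rho<1$ in $|\mathbb C_\infty^\times|$, form an admissible cover of $\Omega$. Each is the disc $|z|\le\rho^{-1}$ minus finitely many disjoint discs $|z-a|<\rho$ with $a\in F_\infty$. A holomorphic function on $\Omega_\rho$ has a uniformly convergent Mittag-Leffler expansion
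$$f(z)=\sum_{n\ge0}b_nz^n+\sum_a\sum_{n\ge1}b_{a,n}(z-a)^{-n}.\tag{4}$$

3. Let $e$ be the edge from $a+\pi^n\mathcal O_\infty$ to $a+\pi^{n+1}\mathcal O_\infty$. For $\omega=f\,dz$ with $f\in\mathcal O(\Omega)$, let $\mathrm{Res}_e\,\omega$ be the coefficient of $(z-a)^{-1}$ in the Laurent series of $f$ on $|\pi|^{n+1}<|z-a|<|\pi|^n$. Put $\mathrm{Res}_{e^*}=-\mathrm{Res}_e$. Then $e\mapsto\mathrm{Res}_e\,\omega$ is harmonic, and $\mathrm{Res}_{\gamma e}\,\omega=\mathrm{Res}_e\,\gamma^*\omega$. If $\omega$ is rational, then $\mathrm{Res}_e\,\omega=\sum_b\chi_e(b)\,\mathrm{Res}_b\,\omega$.

4. For an ideal $\mathfrak a\neq0$, put $\exp_{\mathfrak a}(z)=z\prod_{0\ne x\in\mathfrak a}(1-z/x)$. For large $r\in|\mathbb C_\infty^\times|$, the function $1/\exp_{\mathfrak a}$ identifies $\mathfrak a\backslash\{|z|_i\ge r\}$ with a punctured disc. The puncture corresponds to $|z|_i\to\infty$.

Put $(f|\gamma)(z)=(\det\gamma)^lJ_\gamma(z)^{-k}f(\gamma z)$, and let $G$ act on $\mathcal O(\Omega)$ by $\gamma f=f|\gamma^{-1}$. If $f$ is $\Gamma$-invariant and $\delta\in G$, then $f|\delta$ is periodic under some ideal $\mathfrak a\ne0$. One calls $f$ a *cusp form*, and writes $f\in S_{k,l}(\Gamma)$, if every $f|\delta$ is given for large $|z|_i$ by a power series in $1/\exp_{\mathfrak a}$ without constant term. By Fact 4, it is equivalent to require that $(f|\delta)(z)\to0$ as $|z|_i\to\infty$, for every $\delta\in G$.

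We identify $V_{k,l}=(\det^{l-1}\otimes\mathrm{Sym}^{k-2}((F^2)^*))^*$ with the dual of the space of polynomials $Q(z)$ of degree at most $k-2$. The action is then
$$(\gamma\lambda)(Q)=(\det\gamma)^{1-l}\,\lambda\big(J_\gamma(z)^{k-2}Q(\gamma z)\big).$$
Let $V=V_{k,l}\otimes_F\mathbb C_\infty$, and define
$$\mathrm{Res}\colon\mathcal O(\Omega)\to C_{\rm har}(V),\qquad \mathrm{Res}(f)(e)(Q)=\mathrm{Res}_e(fQ\,dz).$$
This map is $G$-equivariant, by Fact 3 and the identity
$$\gamma^*(fQ\,dz)=(f|\gamma)\,(\det\gamma)^{1-l}J_\gamma(z)^{k-2}Q(\gamma z)\,dz.$$

**Theorem 2.1.** *The map $\mathrm{Res}\colon S_{k,l}(\Gamma)\to C_{\rm har}(V)^\Gamma=C_{\rm har}(V_{k,l})^\Gamma\otimes_F\mathbb C_\infty$ is an isomorphism.*

The equality on the right follows from Theorem 1.3, since $\mathrm{St}\otimes_\Gamma-$ commutes with extension of scalars.

### 2.2 Injectivity via Cauchy's inequalities

We begin with the analog of the classical bound for cusp forms.

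**Lemma 2.2.** *For $f\in S_{k,l}(\Gamma)$, the function $\|f\|(z)=|f(z)|\,|z|_i^{k/2}$ is bounded on $\Omega$.*

*Proof.* By Fact 1 and (1), we have $\|f|\delta\|(z)=|\det\delta|^{l-k/2}\|f\|(\delta z)$ for $\delta\in G$, and $\Omega=\bigcup_{\delta\in\Delta}\Gamma\delta\mathfrak F$. In particular $\|f\|$ is $\Gamma$-invariant, and it suffices to bound each $\|f|\delta\|$ on $\mathfrak F$.

For $z\in\mathfrak F$ and $x\in F_\infty$ we have $|z-x|=\max(|z|,|x|)$. Therefore
$$|\exp_{\mathfrak a}(z)|=|z|\prod_{0\ne x\in\mathfrak a}\max(1,|z/x|),$$
which grows faster than any power of $|z|$. As $f|\delta=O(1/\exp_{\mathfrak a})$, the function $\|f|\delta\|$ tends to zero when $|z|\to\infty$ in $\mathfrak F$. Any bounded part of $\mathfrak F$ lies in an affinoid $\Omega_\rho$, on which $\|f|\delta\|$ is bounded. ∎

*Proof of injectivity in Theorem 2.1.* Suppose that $\mathrm{Res}(f)=0$, and let $\|f\|\le M$. Fix $z\in\Omega$. Choose $\rho\notin|F_\infty^\times|$ so small that $z\in\Omega_\rho$, and expand $f$ as in (4).

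By the choice of $\rho$, the circles $|w|=\rho^{-1}$ and $|w-a|=\rho$ lie in $\Omega_\rho$, and $|w|_i$ equals $\rho^{-1}$ and $\rho$ on them, respectively. Distinct centres $a$ are more than $\rho$ apart. So $b_n$ is the Laurent coefficient of $f$ at $w^n$ on the first circle, and $b_{a,n}$ is its Laurent coefficient at $(w-a)^{-n}$ on the circle around $a$.

The circle around $a$ lies in the annulus of an edge $e$. For $1\le n\le k-1$ we get
$$b_{a,n}=\mathrm{Res}_e\big(f(w)(w-a)^{n-1}dw\big)=0.$$
Cauchy's inequalities bound the remaining terms of (4):
$$|b_nz^n|\le M\rho^{k/2}\quad(n\ge0),$$
$$|b_{a,n}(z-a)^{-n}|\le M\rho^{-k/2}\big(\rho/|z|_i\big)^n\le M\rho^{k/2}|z|_i^{-k}\quad(n\ge k).$$
Thus $|f(z)|\le M\rho^{k/2}\max(1,|z|_i^{-k})$. Letting $\rho\to0$ gives $f(z)=0$. ∎

### 2.3 Surjectivity via Poincaré series

**Lemma 2.3.** *For $a\in F$ and $1\le j\le k-1$, the series $\sum_{\gamma\in\Gamma}(z-a)^{-j}|\gamma$ converges uniformly on each $\Omega_\rho$, and its sum lies in $S_{k,l}(\Gamma)$.*

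*Proof.* Fix $\delta\in G$. For $\gamma\in\Gamma$, let $(x_1,y_1)$ and $(x_2,y_2)$ be the rows of $\left(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\right)\gamma\delta$. Then
$$(z-a)^{-j}|\gamma\delta=\frac{(\det\gamma\delta)^l}{(x_1z+y_1)^j\,(x_2z+y_2)^{k-j}}.\tag{5}$$
The numerator has constant absolute value, and both exponents in the denominator are positive. The entries of the rows lie in a fractional ideal independent of $\gamma$. This ideal has finitely many elements in each bounded set. Let $\varepsilon>0$ be the least absolute value of its non-zero elements.

For $x,y\in F_\infty$ we have $|xz+y|\ge|x|\,|z|_i$. Together with $|y|\le\max(|xz+y|,|xz|)$, this gives
$$|xz+y|\ge\rho^2\max(|x|,|y|)\qquad(z\in\Omega_\rho).$$
So on $\Omega_\rho$ both linear factors in (5) have absolute value at least $\rho^2\varepsilon$, and the larger one tends to infinity uniformly as $\gamma$ runs through $\Gamma$. The terms tend to zero uniformly. Taking $\delta=1$, we see that the series converges to a $\Gamma$-invariant holomorphic function $f$.

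Now let $|z|_i\ge1$. Both linear factors have absolute value at least $\varepsilon$. Since $x_1$ and $x_2$ are not both zero, one factor has absolute value at least $\varepsilon|z|_i$. Hence $|(f|\delta)(z)|\le|\det\delta|^l\varepsilon^{-k}|z|_i^{-1}$, and $f$ is a cusp form. ∎

*Proof of surjectivity in Theorem 2.1.* The divisors $m=[a]-[\infty]$ with $a\in F$ generate $\mathrm{St}$. By Theorem 1.3, it suffices to find a preimage of $\Theta_\Gamma(m\otimes\lambda)$ for such $m$ and $\lambda\in V$. Put
$$r(z)=\sum_{j=1}^{k-1}\frac{\lambda_j}{(z-a)^{j}},\qquad\text{where }\lambda_j=\lambda\big((z-a)^{j-1}\big)\in\mathbb C_\infty.$$
For $\deg Q\le k-2$, the differential $rQ\,dz$ has residue $\lambda(Q)$ at $a$. Its only other possible pole is $\infty$, where the residue must be $-\lambda(Q)$. By Fact 3, $\mathrm{Res}(r)(e)=\langle m,e\rangle\lambda$.

By Lemma 2.3, $f=\sum_{\gamma\in\Gamma}\gamma r$ is a cusp form whose residues can be computed term by term. Since $\mathrm{Res}$ is equivariant,
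$$\mathrm{Res}(f)(e)=\sum_{\gamma\in\Gamma}\langle\gamma m,e\rangle\,\gamma\lambda=\Theta_\Gamma(m\otimes\lambda)(e).\qquad∎$$

## 3 Adelization and the Hecke action

We now describe all three adelic objects as spaces of functions on one set. The Hecke operators act only on the variable in that set, so they commute with the maps of Sections 1 and 2.

Let $X=\mathrm{GL}_2(\mathbb A_F^\infty)/\mathcal K$. The stabilizer in $G$ of $x=g\mathcal K$ is the congruence subgroup $\Gamma_x=G\cap g\mathcal Kg^{-1}$. By finiteness of class numbers, $G\backslash X$ is finite. Let $X_0\subset X$ be a set of representatives.

For a $G$-module $M$, let $G$ act on $\mathrm{Map}(X,M)$ by $(\gamma\varphi)(x)=\gamma(\varphi(\gamma^{-1}x))$. Restriction to $X_0$ gives
$$\mathrm{Map}(X,M)^G=\bigoplus_{x\in X_0}M^{\Gamma_x}.\tag{6}$$
For $y\in\mathrm{GL}_2(\mathbb A_F^\infty)$, write $\mathcal Ky\mathcal K=\coprod_jy_j\mathcal K$ and define the Hecke operator
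$$(T_y\varphi)(g\mathcal K)=\sum_j\varphi(gy_j\mathcal K).\tag{7}$$
It commutes with $G$. It also preserves finite support, because $g'\mathcal K\subset g\mathcal Ky\mathcal K$ is equivalent to $g\mathcal K\subset g'\mathcal Ky^{-1}\mathcal K$.

The objects of [BGP] are the following.

- $C^{\rm ad}_{\rm har}(N,\mathcal K)=\mathrm{Map}(X,C_{\rm har}(N))$.
- $\mathrm{St}_{\mathcal K}=\ker(\mathbb Z[\mathbb P^1(F)\times X]\to\mathbb Z[X])$ is the module of finitely supported maps $X\to\mathrm{St}$.
- $S_{k,l}(\mathcal K)$ consists of the $f\in\mathrm{Map}(X,\mathcal O(\Omega))^G$ with $f(x)\in S_{k,l}(\Gamma_x)$ for all $x$.

The operators (7) act on all three. For $S_{k,l}(\mathcal K)$, note that the decay condition of §2.1 is preserved by finite sums. The Hecke algebra $\mathcal H_{\mathcal K}$ is the ring of endomorphisms of $\mathrm{St}_{\mathcal K}$ generated by the $T_y$.

**Theorem 3.1.** *Let $N$ be an $F[G]$-module. The following maps are isomorphisms and commute with all $T_y$:*
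$$\mathrm{Res}\colon S_{k,l}(\mathcal K)\to C^{\rm ad}_{\rm har}(V_{k,l},\mathcal K)^G\otimes_F\mathbb C_\infty,\qquad \mathrm{Res}(f)(x)=\mathrm{Res}(f(x)),$$
$$\Theta_{\mathcal K}\colon\mathrm{St}_{\mathcal K}\otimes_GN\to C^{\rm ad}_{\rm har}(N,\mathcal K)^G,\qquad\Theta_{\mathcal K}(m\otimes n)(x)(e)=\sum_{\gamma\in G}\langle(\gamma m)(x),e\rangle\,\gamma n.$$
*The second is natural in $N$.*

*Proof.* The first map is bijective by (6) and Theorem 2.1. It is additive and defined pointwise on $X$, so it commutes with (7).

In the second formula, $(\gamma m)(x)$ vanishes unless $\gamma$ lies in one of finitely many cosets $\Gamma_x\gamma_0$. Each coset contributes a finite sum by Lemma 1.2(b). Reindexing shows that the result is $G$-invariant, and that it does not change when $m\otimes n$ is replaced by $\gamma m\otimes\gamma n$. So $\Theta_{\mathcal K}$ is well defined, and it is clearly natural in $N$.

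Decomposing $X$ into orbits gives
$$\mathrm{St}_{\mathcal K}\otimes_GN=\bigoplus_{x\in X_0}\mathrm{St}\otimes_{\Gamma_x}N.$$
If $m$ is supported at $x\in X_0$, then $\Theta_{\mathcal K}(m\otimes n)$ takes the value $\Theta_{\Gamma_x}(m(x)\otimes n)$ at $x$ and vanishes on the rest of $X_0$. Under (6) we thus have $\Theta_{\mathcal K}=\bigoplus_x\Theta_{\Gamma_x}$, which is bijective by Theorem 1.3.

Finally, $\gamma T_ym=T_y\gamma m$ gives
$$\Theta_{\mathcal K}(T_ym\otimes n)(g\mathcal K)(e)=\sum_j\sum_{\gamma\in G}\langle(\gamma m)(gy_j\mathcal K),e\rangle\,\gamma n=\big(T_y\Theta_{\mathcal K}(m\otimes n)\big)(g\mathcal K)(e).\qquad∎$$

In particular, the $T_y$ make the cusp forms and the invariant cochains into $\mathcal H_{\mathcal K}$-modules. Taking $N=V_{k,l}$ proves part (a) of the theorem in the introduction. Part (b) is the following consequence.

**Corollary 3.2.** *The functor $N\mapsto C^{\rm ad}_{\rm har}(N,\mathcal K)^G$ from $F[G]$-modules to $\mathcal H_{\mathcal K}$-modules is exact and preserves finite $F$-dimension.*

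*Proof.* Maps of coefficients commute with (7), and the functor is left exact by its definition. By Theorem 3.1 it is isomorphic to the right exact functor $\mathrm{St}_{\mathcal K}\otimes_G-$. Hence it is exact. Finite dimensionality follows from (6) and the last assertion of Theorem 1.3. ∎

*Remark 3.3.* On cochains, (7) is the formula of [BGP]. On $\mathrm{St}_{\mathcal K}$, that paper attaches to $y$ the operator $[b,g\mathcal K]\mapsto\sum_j[b,gy_j\mathcal K]$, which is our $T_{y^{-1}}$. The set of operators and the algebra $\mathcal H_{\mathcal K}$ are the same, but equivariance must be read with the labelling used here. Indeed, for a scalar $y\in F^\times$, the operator $T_y$ acts on $C^{\rm ad}_{\rm har}(V_{k,l},\mathcal K)^G$ by $y^{k-2l}$, whereas $[b,g\mathcal K]\mapsto[b,gy\mathcal K]$ acts on $\mathrm{St}_{\mathcal K}\otimes_GV_{k,l}$ by $y^{2l-k}$.
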